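\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\tilde{\mathbf r}}

\title{Tight Guarantees for Prophet Inequalities on\\ $k$-fold Matroid Unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
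Multi-unit prophet inequalities measure how much easier online allocation becomes as supply grows. For $k$ identical units, \citet{JMZ} determined the best possible guarantee $\gamma_k^*$ relative to the LP relaxation. The matroid counterpart of having $k$ units is a $k$-fold union: the selected elements must split into $k$ independent sets of a given matroid. For this constraint \citet{Alon} proved a guarantee of $1-O(\sqrt{\log k/k})$ and asked whether the logarithm can be removed.

We determine the guarantee exactly when the arrival order is arbitrary but known. For every $k$ and every matroid, an online policy earns at least $\gamma_k^*\ge 1-1/\sqrt{k+3}$ times the LP value, and this is tight. Thus uniform matroids are the hardest case for every $k$. Posted prices computable in polynomial time come arbitrarily close to this ratio. We also obtain an optimal online contention resolution scheme for $k$-fold unions, at every load. The proof runs the $k$-unit dynamic program through the closure operator of the matroid. It does so in an order, produced by a first-fit packing with look-ahead, that departs from the reverse arrival order only where this costs nothing.
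\end{abstract}

\section{Introduction}

Many problems in revenue management, advertising and mechanism design have a common form. Queries with random rewards arrive one at a time, each is served or lost on the spot, and the served queries compete for a limited supply. A prophet inequality compares what an online policy earns with what could be earned in hindsight. The answer depends on both the amount of supply and its combinatorial structure, as the following three formulations show.

\medskip\noindent\textbf{$k$-unit prophet inequalities.}
At most $k$ queries may be served. The guarantee is $1/2$ for $k=1$ \citep{KS}, and it tends to $1$ as $k$ grows \citep{HKS}. \citet{Alaei} proved the bound $1-1/\sqrt{k+3}$ against the linear programming (LP) relaxation of the prophet. \citet{JMZ} then identified the tight LP-relative guarantee $\gamma_k^*$ for every $k$. Their guarantee extends to several separate resources, because each query can be routed at random to one of them.

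\medskip\noindent\textbf{Matroid prophet inequalities.}
The served queries must form an independent set of a matroid, such as a forest in a graph. The supply no longer splits into separate resources. Even so, the guarantee is $1/2$ for every matroid, both against the prophet \citep{KW} and against the LP \citep{LS}. In this sense the structure of a matroid is no harder to handle than a single unit.

\medskip\noindent\textbf{$k$-fold matroid unions.}
The served queries must be partitionable into $k$ independent sets of a matroid $M$. This is the $k$-unit problem when $M$ has rank one, and the matroid problem when $k=1$. For a graphic matroid it asks for a union of $k$ forests. \citet{Alon} showed that large girth does not force a guarantee above $1/2$, whereas $k$-fold unions admit the guarantee $1-O(\sqrt{\log k/k})$. They left open whether $1-O(1/\sqrt k)$ is possible. Behind their question is a sharper one: is every $k$-fold union as easy as $k$ identical units?

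\subsection{Scope of this Paper}\label{sec:scope}

Rewards are independent across queries, with known distributions that need not be identical. The matroid is arbitrary and is accessed through an independence oracle. In particular, it need not be representable. A query may have different rewards for different elements, so the model includes online matching with capacities.

The arrival order is chosen by an adversary and is \emph{known to the policy in advance}. This assumption matters, because our prices are computed from the order. The $k$-unit scheme of \citet{JMZ} does not need it, and neither does the scheme of \citet{Alon}. We make no claim about adversaries who conceal the order or choose it adaptively.

\subsection{Contribution of this Paper}

We answer the sharper question affirmatively, for every $k$.

\medskip\noindent\textbf{Prophet inequalities.}
On the $k$-fold union of any matroid, an online policy earns at least $\gamma_k^*$ times the LP value (Theorem~\ref{thm:main}), and no larger constant is possible (Theorem~\ref{thm:tight}). Table~\ref{tab:ratios} lists the first values. Since $\gamma_k^*\ge1-1/\sqrt{k+3}$, this also answers the question of \citet{Alon} for known arrival orders. For any $\eta>0$, the ratio $(1-\eta)\gamma_k^*$ is achieved by deterministic posted prices, computed in time polynomial in $k$, $1/\eta$ and the input size.

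\begin{table}[ht]
\centering
\caption{LP-relative guarantees for $k$-fold unions of arbitrary matroids. The first row is due to \citet{LS}. The numerical values of $\gamma_k^*$ are those computed by \citet{JMZ} for $k$ identical units.}\label{tab:ratios}
\smallskip
\small
\begin{tabular}{|c|cccccccc|}
\hline
$k$&1&2&3&4&5&6&7&8\\ \hline
General matroid bound&0.5&0.5&0.5&0.5&0.5&0.5&0.5&0.5\\ \hline
Tight ratio (this paper)&0.5&0.6148&0.6741&0.7120&0.7389&0.7593&0.7754&0.7887\\ \hline
\end{tabular}
\end{table}

\medskip\noindent\textbf{Online contention resolution.}
Every $k$-fold union has a $\gamma_k^*$-selectable online contention resolution scheme (OCRS), which is optimal (Theorems~\ref{thm:ocrs} and~\ref{thm:tight}). More generally, let the expected demand per unit of rank be any number $b>0$ in place of $k$. The best guarantee on any matroid is still the best guarantee for $k$ identical units facing expected demand $b$.

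\medskip\noindent\textbf{Significance of LP-relative tightness.}
The LP bounds the prophet from above, so our guarantees also hold against the prophet, where they leave little room. For $k=2$, the best ratio against the prophet over all $2$-fold unions is now between $\gamma_2^*\approx0.6148$ and $0.6269$, by Proposition~1 of \citet{JMZ}. For large $k$, a loss of order $1/\sqrt k$ against the prophet is unavoidable \citep{HKS}.

\subsection{Roadmap}
Section~\ref{sec:form} defines the problems, outlines the techniques and reviews related work. Section~\ref{sec:main} develops the policy and proves its guarantee and tightness. Section~\ref{sec:ext} treats running time and multiple resources, and Section~\ref{sec:conc} lists open questions. Deferred proofs are in the appendix.

\section{Problem Formulations, New Techniques for Matroid Unions}\label{sec:form}

\subsection{Problem Formulation for Online Assignment}

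Let $M$ be a matroid on a finite set $E$, with rank function $\rk$ and closure $\cl$. We often use several copies of one element. Copies are parallel, so the rank and closure of a collection are those of its underlying elements. We write $\rk(X\mid F)=\rk(X\cup F)-\rk(F)$, $X+u=X\cup\{u\}$, $X-u=X\setminus\{u\}$ and $a^+=\max\{a,0\}$.

Queries $t=1,\dots,T$ arrive in this order. Query $t$ reveals a nonnegative reward vector $\br_t=(\tilde r_{te})_{e\in E}$, drawn independently from a known distribution with finite support. The policy either rejects the query or irrevocably assigns it a copy of one element $e$ and earns $\tilde r_{te}$. The assigned copies must be partitionable into $k$ independent sets of $M$. We denote such an instance by $\cH$.

For a \emph{load} $b>0$, define
\begin{align}
\UP_b(\cH)=\max\quad&\sum_{t}\sum_{e}\E\big[\tilde r_{te}\,x_{te}(\br_t)\big]\nonumber\\
\text{s.t.}\quad&\sum_t\sum_{e\in X}\E\big[x_{te}(\br_t)\big]\le b\cdot\rk(X)&&\forall X\subseteq E,\label{eq:rank}\\
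&\sum_e x_{te}(\mathbf r)\le1,\qquad x_{te}(\mathbf r)\ge0&&\forall t,e,\mathbf r.\label{eq:one}
\end{align}
The LP relaxation of the prophet is $\UP_k(\cH)$. Indeed, a feasible assignment uses at most $k\cdot\rk(X)$ copies of elements of $X$. Hence the prophet's assignment probabilities, conditioned on $\br_t$, are feasible for $b=k$.

\medskip\noindent\textbf{Special cases.}
If $E=\{1,\dots,T\}$ and query $t$ has a reward only for element $t$, we obtain the usual prophet inequality for the $k$-fold union of $M$. If every subset of $E$ is independent, we obtain online matching with $k$ units of each resource. If $M$ has a single non-loop element, we obtain the $k$-unit problem.

\subsection{The OCRS Problem and the $k$-unit LP}

\begin{defn}[OCRS problem for a $k$-fold union]\label{def:ocrs}
Query $t$ requests a fixed element $e_t\in E$ and is active independently with probability $p_t$. The input has load at most $b$ if $\sum_{t:e_t\in X}p_t\le b\cdot\rk(X)$ for all $X\subseteq E$. An OCRS learns in order which queries are active and irrevocably serves some active queries. The elements they request must be partitionable into $k$ independent sets. The OCRS is \emph{$\gamma$-selectable} if it serves each query $t$ with probability at least $\gamma p_t$.
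\end{defn}

With $e_t=t$, every point of the matroid polytope of the $k$-fold union has load at most $k$. Thus $b=k$ covers the standard OCRS problem.

For $k$ identical units and probabilities $\bm p=(p_1,\dots,p_N)$, \citet{JMZ} express the OCRS problem as the following LP. The variable $z_{l,s}$ is the probability that query $s$ is the $l$-th query served. We abbreviate $y_{l,s}=\sum_{s'<s}z_{l,s'}$ for $l\ge1$, and set $y_{0,s}=1$.
\begin{align}
\LP_k(\bm p)=\max\quad&\theta\nonumber\\
\text{s.t.}\quad&\sum_{l=1}^k z_{l,s}\ge\theta p_s&&\forall s,\label{eq:serve}\\
&0\le z_{l,s}\le p_s\,(y_{l-1,s}-y_{l,s})&&\forall l,s.\label{eq:state}
\end{align}
Define
\[
\gamma_{k,b}=\inf\Big\{\LP_k(\bm p):\ N\ge1,\ \bm p\in(0,1]^N,\ \textstyle\sum_sp_s\le b\Big\},\qquad \gamma_k^*=\gamma_{k,k}.
\]
Theorem~2 of \citet{JMZ} shows that $\gamma_k^*$ is approached in the Poisson limit and characterizes it by a differential equation. The same numbers had appeared as guarantees for Poisson arrivals in \citet{WTB}. The procedure of \citet{Alaei} gives $\gamma_k^*\ge1-1/\sqrt{k+3}$. We use these results only to evaluate $\gamma_k^*$. Our proofs need nothing beyond the definition above.

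\subsection{New Techniques for $k$-fold Unions}\label{sec:tech}

It is tempting to route the demand to $\rk(E)$ separate $k$-unit resources. This already fails on a triangle, that is, on three elements of which any two form a basis. Suppose each element has expected demand $2k/3$. To load two resources evenly, some element must be split between them. The two resources together may then accept more than $k$ copies of that element, which is infeasible.

We avoid routing and proceed in three steps.
\begin{enumerate}
\item We cut the LP solution into small \emph{tokens} and pack them by first fit into $N$ independent sets. These sets play the role of the $N$ queries of a $k$-unit problem. Dynamic programming calls for the reverse arrival order, but first fit can fail in that order. We find an order in which it succeeds, with the following property. If a token overtakes a later-arriving token, then all $N$ sets span the former before the latter is placed.
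\item Along this order we run the recursion for the $k$ marginal values of the $k$-unit dynamic program. The ``previous marginal value'' seen by a token is the height up to which the preceding tokens span it. Tokens spanned by all $N$ sets are contracted, which makes overtaking harmless. The recursion yields posted prices and a lower bound on their reward.
\item We show that the marginal values seen by the tokens of one set add up to at most the increments created by the sets before it. For a single resource this is an identity. The inequality is enough for any feasible solution of $\LP_k$ to certify the same guarantee on the matroid.
\end{enumerate}

\noindent\textbf{Comparison to \citet{AHL} and \citet{JMZ}.}
Certifying the $k$-unit dynamic program by a magician-type solution goes back to \citet{AHL}, and we use the LP of \citet{JMZ} as the certificate. In those papers the state of a resource is a number. Here it consists of $k$ independent sets, and our work lies in showing that the one-dimensional certificate still applies.

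\medskip\noindent\textbf{Comparison to \citet{KW}.}
They price an element by its effect on the best completion of the selected set, and divide the reward into revenue and utility. Our potential function builds on these ideas. However, the weights in it come from a backward recursion and are removed as queries pass. Backward recursions that bound a value function are also familiar in revenue management \citep{MRST}.

\medskip\noindent\textbf{Comparison to \citet{Alon}.}
They combine the chain decomposition of \citet{FSZ} with a new concentration inequality. Our use of contraction is in the spirit of that decomposition, but we use no concentration bound. Their OCRS withstands an almighty adversary, who orders the queries after seeing all randomness. Against that adversary, an OCRS cannot avoid the logarithm even for $k$ identical units \citep{DW}.

\subsection{Further Related Work}

\textbf{Matroid prophet inequalities.}
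\citet{DK} extended the ratio $1/2$ to polymatroids. \citet{KP} obtain it with almost non-adaptive thresholds, \citet{ABHM} obtain it against an almighty adversary, and \citet{MNV} generalize the LP-relative guarantee to matchoids. These ratios do not improve as the supply grows.

\medskip\noindent\textbf{Large supply.}
For $k$-fold unions, \citet{CSZ} study offline contention resolution and \citet{FKLS} study a dynamic version. \citet{ANN} determine the best selectability for $k$ identical units among schemes whose output distribution does not depend on the order. \citet{CDHW} study pricing in combinatorial auctions with several copies of each item.

\medskip\noindent\textbf{Matroid partition.}
The existence of a packing into $N$ independent sets is the theorem of \citet{Edmonds}. \citet{Lason} showed that the elements can be presented adaptively so that any legal placement rule succeeds. Our packing lemma uses standard arguments about tight sets. Its additional content is the relation between the packing order and a prescribed arrival order.

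\section{Prophet Inequalities for $k$-fold Matroid Unions}\label{sec:main}

We fix $M$, $k$, $b$ and $\cH$, and follow the three steps of Section~\ref{sec:tech}.

\subsection{Cutting the LP Solution into Tokens}\label{sec:tokens}

Let $x^*$ be an optimal solution of $\UP_b(\cH)$, and put
\[
p_{te}=\E[x^*_{te}(\br_t)],\qquad R_{te}=\E[\tilde r_{te}\,x^*_{te}(\br_t)],\qquad \cP=\{(t,e):p_{te}>0\},\qquad m=|\cP|.
\]
Choose an integer $N>\max\{m,b\}$. Set $\eps=b/N$ and $\lambda=1-m/N$. For each $(t,e)\in\cP$, create a set $U_{te}$ of $n_{te}=\lceil\lambda p_{te}/\eps\rceil$ copies of $e$, called \emph{tokens}. A token $u\in U_{te}$ has \emph{arrival time} $t(u)=t$ and \emph{weight}
\[
\omega_u=\frac{\lambda R_{te}}{\eps\, n_{te}}.
\]
Informally, $u$ is a chance $\eps$ of earning $\omega_u$. Let $U$ be the set of all tokens.

\begin{lemma}\label{lem:tokens}
The tokens have the following properties.
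\begin{enumerate}
\item[(a)] $|X|\le N\cdot\rk(X)$ for every $X\subseteq U$.
\item[(b)] $\eps\sum_{u\in U}\omega_u=\lambda\cdot\UP_b(\cH)$.
\item[(c)] $\eps\sum_{u\in U_{te}}(\omega_u-c)^+\le(R_{te}-p_{te}\,c)^+$ for every $(t,e)\in\cP$ and $c\in[0,\infty]$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:tokens}.

\subsection{First-fit Packing with Look-ahead}

We place the tokens one at a time into initially empty sets $B_1,\dots,B_N$. To \emph{place} $u$ means to add it to $B_j$ for the smallest $j$ with $u\notin\cl(B_j)$. We write $u\prec v$ if $u$ is placed before $v$. For a set $X$ of tokens not yet placed, its current \emph{slack} is
\[
\sigma(X)=\sum_{j=1}^N\rk(X\mid B_j)-|X|.
\]
We call such a set \emph{tight} if it is nonempty and $\sigma(X)=0$. Algorithm~\ref{alg:pack} prefers late arrivals, but it works inside a minimal tight set whenever there is one.

\begin{algorithm}[ht]
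\caption{First-fit packing with look-ahead: run \textsc{Pack}$(U)$}\label{alg:pack}
\begin{algorithmic}[1]
\Procedure{Pack}{$Y$}
\While{$Y$ contains an unplaced token}
\If{$Y$ contains a tight set}
\State Choose an inclusion-minimal tight set $H\subseteq Y$.
\State Place a token $u\in H$ with the largest arrival time.\label{line:tight}
\State \textsc{Pack}$(H-u)$.
\Else
\State Place an unplaced token of $Y$ with the largest arrival time.\label{line:free}
\EndIf
\EndWhile
\EndProcedure
\end{algorithmic}
\end{algorithm}

For the final sets, write $B_j^{\prec u}=\{v\in B_j:v\prec u\}$ and
\[
K_u=B_N^{\prec u}.
\]

\begin{lemma}\label{lem:pack}
Algorithm~\ref{alg:pack} partitions $U$ into independent sets $B_1,\dots,B_N$ such that:
\begin{enumerate}
\item[(a)] If $v\prec u$ and $v\in B_i$, then $v\in\cl(B_j^{\prec u})$ for every $j\le i$.
\item[(b)] For every token $u$, we have $u\notin\cl(K_u)$, and $K_u\subseteq\cl(B_j^{\prec u})$ for every $j$.
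\item[(c)] If $u\prec v$ and $t(u)<t(v)$, then $u\in\cl(K_v)$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:pack}. Part (c) is what makes the packing usable online. It says that contracting $K_v$ turns every token that overtook $v$ into a loop.

\begin{example}
Let $M$ be a triangle on $\{e_1,e_2,e_3\}$ and let $N=3$. Suppose element $e_t$ has two tokens, both with arrival time $t$. First fit in reverse arrival order gives $B_1=B_2=\{e_3,e_2\}$, leaving only one set for the two copies of $e_1$. Algorithm~\ref{alg:pack} places $e_3,e_3,e_2$, after which the copies of $e_1$ form a tight set. It continues with $e_1,e_1,e_2$ and obtains
\[
B_1=\{e_3,e_2\},\qquad B_2=\{e_3,e_1\},\qquad B_3=\{e_1,e_2\}.
\]
The last token $v$ was overtaken by both copies of $e_1$, and $K_v=\{e_1\}$.
\end{example}

\subsection{Algorithm and Interpretation}

The policy keeps $k$ independent sets $W_1,\dots,W_k$, one for each \emph{level}. Before the first arrival, each token $u$ receives a \emph{height} $h_u^l\ge0$ at each level $l$. Given the heights of the tokens preceding $u$, define for $\tau\ge0$ and any collection $W$ of elements
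\begin{equation}\label{eq:threshold}
L_u^l(\tau)=K_u\cup\{v\prec u:h_v^l>\tau\},\qquad
c_u^l(W)=\inf\big\{\tau\ge0:\ u\notin\cl\big(W\cup L_u^l(\tau)\big)\big\},
\end{equation}
where $\inf\emptyset=\infty$. The set $L_u^l(\tau)$ shrinks as $\tau$ grows and is right-continuous in $\tau$. Hence
\begin{equation}\label{eq:iff}
u\in\cl\big(W\cup L_u^l(\tau)\big)\quad\Longleftrightarrow\quad\tau<c_u^l(W).
\end{equation}
The threshold $c_u^l(W)$ is nondecreasing in $W$, and it is infinite if $W$ spans $u$.

\begin{algorithm}[ht]
\caption{Posted prices for a $k$-fold matroid union}\label{alg:price}
\begin{algorithmic}[1]
\State Create the tokens and run Algorithm~\ref{alg:pack}.
\For{each token $u$, in the order $\prec$}
\State Set $q_u^l=c_u^l(\emptyset)$ for $l=1,\dots,k$, and $q_u^{k+1}=\infty$.
\State For $l=1,\dots,k$, set
\begin{equation}\label{eq:rec}
\delta_u^l=\eps\big[(\omega_u-q_u^l)^+-(\omega_u-q_u^{l+1})^+\big],\qquad h_u^l=q_u^l+\delta_u^l.
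\end{equation}
\EndFor
\State Set $W_1=\dots=W_k=\emptyset$.
\For{$t=1,\dots,T$}
\State Post the price $\pi_{te}=\min\{c_u^l(W_l):u\in U_{te},\ 1\le l\le k\}$ for each $e$, or $\infty$ if $(t,e)\notin\cP$.
\If{$\max_e(\tilde r_{te}-\pi_{te})>0$}
\State Assign a maximizing element $e$, and add it to $W_l$ for a level $l$ that attains $\pi_{te}$.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Remarks about Algorithm~\ref{alg:price}.}
\begin{enumerate}
\item The policy is feasible. An element is added to $W_l$ only if one of its tokens has a finite threshold at level $l$, and then it is not spanned by $W_l$.
\item Suppose $M$ has rank one. Then $\prec$ is the reverse arrival order, and $q_u^l$ is the height of the preceding token, or $0$ for the first token. In this case \eqref{eq:rec} is the dynamic programming recursion for the marginal value of the $l$-th unit sold, with each token treated as a query.
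\item The prices offered to a query do not depend on its rewards. The policy is therefore a truthful sequential mechanism.
\end{enumerate}

As in the dynamic program, the marginal values increase with the level.

\begin{lemma}\label{lem:mono}
For every token $u$, we have $0\le q_u^1\le h_u^1\le q_u^2\le h_u^2\le\dots\le q_u^k\le h_u^k<\infty$.
\end{lemma}
The proof is in Appendix~\ref{app:mono}.

\subsection{Proof of Guarantee and Tightness}

The guarantee rests on two lemmas. The first says that the policy earns at least the total of the increments in \eqref{eq:rec}.

\begin{lemma}\label{lem:reward}
The expected reward of Algorithm~\ref{alg:price} is at least $\sum_{l=1}^k\sum_{u\in U}\delta_u^l$.
\end{lemma}
The proof, in Appendix~\ref{app:reward}, shows that the potential
\begin{equation}\label{eq:potential}
\Phi_t(W_1,\dots,W_k)=\sum_{l=1}^k\ \sum_{u:\,t(u)\ge t}\big(h_u^l-c_u^l(W_l)\big)^+
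\end{equation}
is a lower bound on the expected reward from period $t$ onward. The second lemma says that each set $B_j$ behaves like a single query of a $k$-unit problem.

\begin{lemma}\label{lem:key}
For every level $l$ and every $j\in\{1,\dots,N\}$,
\[
\sum_{u\in B_j}q_u^l\ \le\ \sum_{i<j}\sum_{u\in B_i}\delta_u^l.
\]
\end{lemma}
The proof is in Appendix~\ref{app:key}. We can now establish the main result.

\begin{theorem}\label{thm:main}
For every matroid $M$, integer $k\ge1$, load $b>0$ and instance $\cH$, Algorithm~\ref{alg:price} has expected reward at least
\[
\Big(1-\frac mN\Big)\cdot\gamma_{k,b}\cdot\UP_b(\cH).
\]
Consequently, the optimal online policy earns at least $\gamma_{k,b}\cdot\UP_b(\cH)$. In particular, it earns at least $\gamma_k^*$ times the value of the LP relaxation of the prophet.
\end{theorem}

\begin{proof}
Let $(\theta,z)$ be an optimal solution of $\LP_k(\eps,\dots,\eps)$ with $N$ queries. Since $N\eps=b$, we have $\theta\ge\gamma_{k,b}$. We pair query $s$ of this LP with the set $A_s=B_{N+1-s}$, and put $\Delta_s^l=\sum_{u\in A_s}\delta_u^l$. Lemma~\ref{lem:key} then reads
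\begin{equation}\label{eq:key}
\sum_{u\in A_s}q_u^l\le\sum_{s'>s}\Delta_{s'}^l.
\end{equation}

Fix $u\in A_s$. Summing \eqref{eq:rec} by parts, with $y_{0,s}=1$ and $q_u^{k+1}=\infty$, gives
\begin{align*}
\sum_{l=1}^k(1-y_{l,s})\,\delta_u^l
&=\sum_{l=1}^k\eps\,(y_{l-1,s}-y_{l,s})\,(\omega_u-q_u^l)^+\\
&\ge\sum_{l=1}^kz_{l,s}\,(\omega_u-q_u^l)
\ \ge\ \theta\eps\,\omega_u-\sum_{l=1}^kz_{l,s}\,q_u^l.
\end{align*}
The two inequalities use \eqref{eq:state} and \eqref{eq:serve}, respectively. Summing over all tokens and applying \eqref{eq:key}, we obtain
\[
\theta\eps\sum_{u\in U}\omega_u
\le\sum_{l=1}^k\sum_{s=1}^N\Big[(1-y_{l,s})\,\Delta_s^l+z_{l,s}\sum_{s'>s}\Delta_{s'}^l\Big]
=\sum_{l=1}^k\sum_{s=1}^N\Delta_s^l.
\]
The equality holds because the coefficient of $\Delta_s^l$ is $1-y_{l,s}+\sum_{s'<s}z_{l,s'}=1$.

By Lemma~\ref{lem:tokens}(b), the left side is $\theta\lambda\cdot\UP_b(\cH)$. By Lemma~\ref{lem:reward}, the right side is at most the expected reward. This proves the first statement. The optimal online policy earns at least this much for every $N$, so the second statement follows by letting $N\to\infty$.
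\end{proof}

The duality argument of \citet{LS} turns this into a guarantee for each query separately.

\begin{theorem}\label{thm:ocrs}
Every input of load at most $b$ to the problem in Definition~\ref{def:ocrs} admits a $\gamma_{k,b}$-selectable OCRS. In particular, for each known arrival order, the $k$-fold union of any matroid has a $\gamma_k^*$-selectable OCRS.
\end{theorem}

Finally, both guarantees are tight. When different queries may request the same element, they are tight for each matroid individually.

\begin{theorem}\label{thm:tight}
Let $M$ have positive rank and let $\gamma>\gamma_{k,b}$. Some input of load at most $b$ admits no $\gamma$-selectable OCRS. Moreover, on some instance $\cH$ every online policy earns less than $\gamma\cdot\UP_b(\cH)$.
\end{theorem}
Both proofs are in Appendix~\ref{app:ocrs}. The hard instances are $k$-unit problems. Viewing their queries as distinct parallel elements shows that $\gamma_k^*$ is also tight over $k$-fold unions in the usual model, where each query is its own element.

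\section{Extensions}\label{sec:ext}

\subsection{A Polynomial-time Implementation}

Take $b=k$, rational input and $N=\lceil m/\eta\rceil+k+1$, where $\eta\in(0,1)$. Theorem~\ref{thm:main} then gives the ratio $(1-\eta)\gamma_k^*$. We check that each step takes time polynomial in $k$, $1/\eta$ and the input size.

Constraints~\eqref{eq:rank} can be separated by submodular function minimization, so the LP is solvable in polynomial time \citep{GLS}. By Lemma~\ref{lem:tokens}(a), there are at most $N\cdot\rk(E)$ tokens.

In Algorithm~\ref{alg:pack}, the slack $\sigma$ is submodular. For each unplaced $v\in Y$, we compute the smallest minimizer of $\sigma$ among the sets of unplaced tokens of $Y$ that contain $v$. If none of these minimizers has slack zero, then $Y$ contains no tight set. Otherwise, one of least cardinality among those with slack zero is a minimal tight set.

In Algorithm~\ref{alg:price}, the threshold $c_u^l(W)$ is $0$, $\infty$ or the height of a token preceding $u$. To find it, we start from $W\cup K_u$ and add the preceding tokens in order of decreasing height until $u$ is spanned. Finally, \eqref{eq:rec} can be written as
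\[
h_u^l=(1-\eps)\,q_u^l+\eps\cdot\operatorname{median}\{q_u^l,\omega_u,q_u^{l+1}\}.
\]
So every height is at most the largest weight, and its denominator divides $N^{|U|}$ times a common denominator of the weights. All numbers therefore have polynomial length.

\subsection{Multiple Resources and XOS Rewards}

Suppose there are several resources. Resource $i$ is the $k_i$-fold union of a matroid $M_i$, and the ground sets $E_i$ are disjoint. A query may receive a \emph{bundle}, which contains at most one element from each $E_i$. Query $t$ independently draws a reward function $\tilde f_t$ from a distribution with finite support. Each reward function is XOS: it has the form $f(S)=\max_{a}\sum_{e\in S}a_e$, where $a$ ranges over finitely many nonnegative vectors.

The LP relaxation has a variable $x_{tS}(f)\ge0$ for each query, bundle and reward function. It maximizes $\sum_{t,S}\E[\tilde f_t(S)\,x_{tS}(\tilde f_t)]$ subject to $\sum_Sx_{tS}(f)\le1$ and
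\[
\sum_t\sum_{e\in X}\sum_{S\ni e}\E[x_{tS}(\tilde f_t)]\le k_i\cdot\rk_{M_i}(X)\qquad\text{for all $i$ and all $X\subseteq E_i$.}
\]

\begin{theorem}\label{thm:xos}
For every $\eta>0$, posted prices on the elements earn at least $(1-\eta)\min_i\gamma_{k_i}^*$ times the value of this LP.
\end{theorem}

When each $M_i$ has a single element, this is a multi-unit combinatorial auction, the setting of \citet{Alaei} and \citet{CDHW}. The theorem allows each item to be replaced by an arbitrary matroid. The proof, in Appendix~\ref{app:xos}, combines our potential with the standard use of supporting additive functions \citep{FGL}.

\section{Concluding Remarks}\label{sec:conc}

For a known arrival order, the tight LP-relative guarantee of a $k$-fold matroid union is that of $k$ identical units. This unifies the ratio $1/2$ for matroids with the ratios $\gamma_k^*$ for uniform matroids. The proof never uses the value of $\gamma_k^*$. It transfers a solution of the $k$-unit LP directly to the matroid.

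We leave two questions. The first is whether the exact ratio $\gamma_k^*$ can be attained without knowing the order. The second is whether uniform matroids are also the hardest $k$-fold unions when the benchmark is the prophet itself.

\appendix
\section{Proofs of Lemmas and Theorems}

\subsection{Proof of Lemma~\ref{lem:tokens}}\label{app:tokens}

For (a), let $X\subseteq U$ be nonempty and let $Y\subseteq E$ be its set of underlying elements. By \eqref{eq:rank}, an element with $p_{te}>0$ is not a loop, so $\rk(Y)\ge1$. Since $\lambda/\eps=(N-m)/b$, constraint \eqref{eq:rank} gives
\[
|X|\le\sum_{(t,e)\in\cP:\,e\in Y}\Big(1+\frac{N-m}{b}\,p_{te}\Big)\le m+(N-m)\rk(Y)\le N\rk(Y).
\]
Part (b) follows by summing $\eps\sum_{u\in U_{te}}\omega_u=\lambda R_{te}$ over $\cP$.

For (c), both sides vanish if $c=\infty$. Otherwise, the tokens of $U_{te}$ have equal weights and $\eps n_{te}\ge\lambda p_{te}$, so
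\[
\eps\sum_{u\in U_{te}}(\omega_u-c)^+=(\lambda R_{te}-\eps n_{te}c)^+\le\lambda\,(R_{te}-p_{te}c)^+\le(R_{te}-p_{te}c)^+.
\]
\qed

\subsection{Proof of Lemma~\ref{lem:pack}}\label{app:pack}

A set $H$ chosen by the algorithm is \emph{open} from the moment it is chosen until the associated call \textsc{Pack}$(H-u)$ returns. Nested calls work on nested sets. Hence every token placed while $H$ is open belongs to $H$. We show that two invariants hold throughout.
\begin{enumerate}
\item[(I1)] $\sigma(X)\ge0$ for every set $X$ of unplaced tokens.
\item[(I2)] If $H$ is open and $H'$ is its unplaced part, then $\sigma(H')=0$ and $H\subseteq\cl(B_i\cup H')$ for every $i$.
\end{enumerate}
Invariant (I1) holds initially by Lemma~\ref{lem:tokens}(a), and (I2) holds for a set at the moment it is chosen.

Suppose both hold just before $u$ is placed. Since $\sigma(\{u\})\ge0$, some set does not span $u$, so the placement is possible. Let $B_j$ be the set that receives $u$. In the next two steps, $B_1,\dots,B_N$ and $\sigma$ refer to the state before the placement, and $\sigma'$ is the slack after it.

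\medskip\noindent\emph{Step 1: (I1) is preserved.}
For a set $X$ of unplaced tokens with $u\notin X$,
\[
\sigma'(X)=\sigma(X)-\mathbf 1\big[u\in\cl(B_j\cup X)\big].
\]
Slacks are integers and $u\notin\cl(B_j)$. It therefore suffices to exclude a tight set $X$ with $u\notin X$ and $u\in\cl(B_j\cup X)$.

Suppose $u$ is placed in line~\ref{line:free}. This cannot happen in a recursive call, because there the unplaced part of $Y$ is tight by (I2). So $Y=U$, and there is no tight set at all.

Suppose instead that $u$ is placed in line~\ref{line:tight}, as a member of the minimal tight set $H$, and that such an $X$ exists. By submodularity and (I1),
\[
0\le\sigma(X\cup H)+\sigma(X\cap H)\le\sigma(X)+\sigma(H)=0.
\]
Thus $\sigma(X\cap H)=0$. As $X\cap H$ is a proper subset of $H$, minimality forces $X\cap H=\emptyset$. Moreover, the submodular inequality holds with equality for each of the rank functions that make up $\sigma$. In particular,
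\[
\rk(X\cup H\mid B_j)=\rk(X\mid B_j)+\rk(H\mid B_j).
\]
On the other hand, $(X+u)\cap H=\{u\}$ and $\rk(\{u\}\mid B_j)=1$. Submodularity gives
\[
\rk(X\cup H\mid B_j)+1\le\rk(X+u\mid B_j)+\rk(H\mid B_j)=\rk(X\mid B_j)+\rk(H\mid B_j),
\]
a contradiction.

\medskip\noindent\emph{Step 2: (I2) is preserved.}
Let $H$ be any open set and let $H'\ni u$ be its unplaced part before the placement. Then
\[
\sigma'(H'-u)=\big(\rk(H'\mid B_j)-1\big)+\sum_{i\ne j}\rk(H'-u\mid B_i)-\big(|H'|-1\big)\le\sigma(H')=0.
\]
By Step 1, equality holds. Hence $\sigma'(H'-u)=0$, and $\cl(B_i\cup(H'-u))=\cl(B_i\cup H')$ for every $i\ne j$. For $i=j$ we have $(B_j+u)\cup(H'-u)=B_j\cup H'$. So (I2) continues to hold.

\medskip\noindent\emph{Step 3: conclusion.}
Every iteration places a token, so the algorithm ends with a partition of $U$ into independent sets. We now refer to the final sets.

Part (a) is immediate for $j=i$. For $j<i$ it follows from the first-fit rule, which gives $v\in\cl(B_j^{\prec v})$.

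Taking $i=N$ in (a) gives $K_u\subseteq\cl(B_j^{\prec u})$ for every $j$. If $u\in B_j$, then $u\notin\cl(B_j^{\prec u})$, and so $u\notin\cl(K_u)$. This proves (b).

For (c), let $u\prec v$ and $t(u)<t(v)$. The token $u$ was not placed in line~\ref{line:free}, because that line runs only with $Y=U$ and would have preferred $v$. So $u$ had the largest arrival time in some chosen set $H$, and $v\notin H$. Therefore $v$ is placed only after \textsc{Pack}$(H-u)$ returns. When the last token of $H$ has been placed, (I2) with $H'=\emptyset$ shows that the current $B_N$ spans $H$. Hence $u\in\cl(K_v)$. \qed

\subsection{Proof of Lemma~\ref{lem:mono}}\label{app:mono}

We use induction along $\prec$. The preceding heights are finite, so $L_u^l(\tau)=K_u$ for large $\tau$. Lemma~\ref{lem:pack}(b) then gives $q_u^l<\infty$ for $l\le k$.

For $l<k$, we have $h_v^l\le h_v^{l+1}$ for all $v\prec u$. Thus $L_u^l(\tau)\subseteq L_u^{l+1}(\tau)$, and $q_u^l\le q_u^{l+1}$. Since $\eps\le1$, equation \eqref{eq:rec} now gives $0\le\delta_u^l\le q_u^{l+1}-q_u^l$. It also gives $0\le\delta_u^k<\infty$. These inequalities prove the lemma for $u$. \qed

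\subsection{Proof of Lemma~\ref{lem:reward}}\label{app:reward}

We use the potential \eqref{eq:potential}. The first claim says that the price of an element covers the loss it causes to later tokens.

\begin{claim}\label{cl:price}
For every $u\in U_{te}$, every level $l$ and every collection $W$,
\[
\sum_{v:\,t(v)>t}\Big[\big(h_v^l-c_v^l(W)\big)^+-\big(h_v^l-c_v^l(W+e)\big)^+\Big]\le c_u^l(W).
\]
\end{claim}

\begin{proof}
We drop the superscript $l$. By \eqref{eq:iff},
\[
\big(h_v-c_v(W)\big)^+=\int_0^\infty\mathbf 1\big[\tau<h_v\text{ and }v\notin\cl(W\cup L_v(\tau))\big]\,d\tau.
\]
Say that $v$ is \emph{lost at height $\tau$} if
\[
t(v)>t,\qquad\tau<h_v,\qquad v\in\cl\big(W\cup L_v(\tau)+e\big)\setminus\cl\big(W\cup L_v(\tau)\big).
\]
The left side of the claim is the integral over $\tau$ of the number of lost tokens. If $v$ is lost at height $\tau$, the exchange property of matroid closure gives
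\begin{equation}\label{eq:exchange}
e\in\cl\big(W\cup L_v(\tau)+v\big)\setminus\cl\big(W\cup L_v(\tau)\big).
\end{equation}
Also, the sets $K_v$ increase along $\prec$, so \eqref{eq:threshold} gives
\begin{equation}\label{eq:chain}
L_v(\tau)+v\subseteq L_{v'}(\tau)\qquad\text{whenever }v\prec v'\text{ and }\tau<h_v.
\end{equation}
If $v\prec v'$ were both lost at height $\tau$, then \eqref{eq:exchange} for $v$ and \eqref{eq:chain} would put $e$ in $\cl(W\cup L_{v'}(\tau))$. This contradicts \eqref{eq:exchange} for $v'$. So at most one token is lost at each height.

Let $v$ be lost at height $\tau$, and note that $v\ne u$. If $u\prec v$, then Lemma~\ref{lem:pack}(c) gives $e\in\cl(K_v)$, which contradicts \eqref{eq:exchange}. So $v\prec u$. Now \eqref{eq:exchange} and \eqref{eq:chain} show that $e$, and hence its copy $u$, lies in $\cl(W\cup L_u(\tau))$. By \eqref{eq:iff}, $\tau<c_u(W)$. The integral is therefore at most $c_u(W)$.
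\end{proof}

The second claim bounds the terms that leave the potential when a query passes.

\begin{claim}\label{cl:utility}
For every token $u$ and all $W_1,\dots,W_k$,
\[
\sum_{l=1}^k\big(h_u^l-c_u^l(W_l)\big)^+\le\eps\Big(\omega_u-\min_lc_u^l(W_l)\Big)^+.
\]
\end{claim}

\begin{proof}
Write $c^l=c_u^l(W_l)$. Since $c^l\ge q_u^l$ and $\delta_u^l\ge0$, the $l$-th term is at most $\delta_u^l$. If all terms vanish there is nothing to prove. Otherwise, let $a$ be the first level with a positive term. Then $c^a<\infty$ and $\delta_u^a>0$, so $\omega_u>q_u^a$. The increments in \eqref{eq:rec} telescope, and the sum is at most
\[
(q_u^a-c^a)+\sum_{l\ge a}\delta_u^l=\eps(\omega_u-q_u^a)-(c^a-q_u^a)\le\eps(\omega_u-c^a).
\]
The last step uses $\eps\le1$ and $c^a\ge q_u^a$.
\end{proof}

We now prove the lemma. Condition on the state $\mathbf W=(W_1,\dots,W_k)$ at the start of period $t$. This state determines the prices and is independent of $\br_t$. Let $\mathbf W'$ be the next state, let $V_t$ be the reward earned in period $t$, and let $G_t=\max_e(\tilde r_{te}-\pi_{te})^+$ be the utility of the query.

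If the query receives $e$, then $V_t=G_t+\pi_{te}$. Claim~\ref{cl:price}, applied to the token and level that attain $\pi_{te}$, gives $\Phi_{t+1}(\mathbf W')\ge\Phi_{t+1}(\mathbf W)-\pi_{te}$. If the query is rejected, then $V_t=G_t=0$ and $\mathbf W'=\mathbf W$. In both cases,
\begin{equation}\label{eq:step}
V_t+\Phi_{t+1}(\mathbf W')\ge G_t+\Phi_{t+1}(\mathbf W).
\end{equation}

By \eqref{eq:one}, $G_t\ge\sum_ex^*_{te}(\br_t)(\tilde r_{te}-\pi_{te})^+$. Taking expectations, and then using Lemma~\ref{lem:tokens}(c) and Claim~\ref{cl:utility}, we obtain
\begin{equation}\label{eq:util}
\begin{aligned}
\E[G_t\mid\mathbf W]&\ge\sum_{e:\,(t,e)\in\cP}(R_{te}-p_{te}\pi_{te})^+\\
&\ge\sum_{e:\,(t,e)\in\cP}\ \sum_{u\in U_{te}}\eps\,(\omega_u-\pi_{te})^+
\ \ge\ \Phi_t(\mathbf W)-\Phi_{t+1}(\mathbf W).
\end{aligned}
\end{equation}
The last inequality uses $\pi_{te}\le\min_lc_u^l(W_l)$ for every $u\in U_{te}$.

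Together, \eqref{eq:step} and \eqref{eq:util} give $\E[V_t+\Phi_{t+1}(\mathbf W')\mid\mathbf W]\ge\Phi_t(\mathbf W)$. Since $\Phi_{T+1}=0$, summing over $t$ yields
\[
\E\Big[\sum_{t=1}^TV_t\Big]\ge\Phi_1(\emptyset,\dots,\emptyset)=\sum_{l=1}^k\sum_{u\in U}(h_u^l-q_u^l)=\sum_{l=1}^k\sum_{u\in U}\delta_u^l.
\]
\qed

\subsection{Proof of Lemma~\ref{lem:key}}\label{app:key}

Fix $l$ and $j$, and drop the superscript $l$. For $\tau\ge0$, let
\[
Q(\tau)=\{v\in B_1\cup\dots\cup B_{j-1}:\ q_v\le\tau<h_v\}.
\]
We first show, by induction along $\prec$, that every token $u$ satisfies
\begin{equation}\label{eq:span}
L_u(\tau)\subseteq\cl\big(B_j^{\prec u}\cup Q(\tau)\big).
\end{equation}
The set $K_u$ lies in the right side by Lemma~\ref{lem:pack}(b). It remains to consider a token $v\prec u$ with $h_v>\tau$. Let $v\in B_i$. There are three cases.
\begin{itemize}
\item If $i\ge j$, then $v\in\cl(B_j^{\prec u})$ by Lemma~\ref{lem:pack}(a).
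\item If $i<j$ and $q_v\le\tau$, then $v\in Q(\tau)$.
\item If $i<j$ and $q_v>\tau$, then $v\in\cl(L_v(\tau))$ by \eqref{eq:iff}. By induction, this closure is contained in $\cl(B_j^{\prec v}\cup Q(\tau))$, and $B_j^{\prec v}\subseteq B_j^{\prec u}$.
\end{itemize}
This proves \eqref{eq:span}.

By \eqref{eq:iff} and \eqref{eq:span}, every $u\in B_j$ with $q_u>\tau$ lies in $\cl(B_j^{\prec u}\cup Q(\tau))$. If we add the tokens of $B_j$ to $Q(\tau)$ in the order $\prec$, these tokens do not increase the rank. Since $B_j$ is independent,
\[
|B_j|\le\rk\big(B_j\cup Q(\tau)\big)\le|Q(\tau)|+|B_j|-\big|\{u\in B_j:q_u>\tau\}\big|.
\]
Thus $|\{u\in B_j:q_u>\tau\}|\le|Q(\tau)|$ for every $\tau\ge0$. The integral of the left side over $\tau$ is $\sum_{u\in B_j}q_u$. The integral of the right side is $\sum_{i<j}\sum_{v\in B_i}\delta_v$. \qed

\subsection{Proofs of Theorems~\ref{thm:ocrs} and~\ref{thm:tight}}\label{app:ocrs}

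Fix an input to the OCRS problem with load at most $b$. Let $\cA\subseteq\mathbb R_{\ge0}^T$ be the set of vectors of service probabilities achievable by randomized schemes. There are finitely many deterministic schemes, so $\cA$ is a polytope. It is down-closed, because a scheme can discard a served query at random and continue as if it had been served. By the separating hyperplane theorem, for every $\gamma\ge0$,
\begin{equation}\label{eq:dual}
\gamma\bm p\in\cA\quad\Longleftrightarrow\quad\max_{\bm a\in\cA}\bm w\cdot\bm a\ge\gamma\,\bm w\cdot\bm p\ \text{ for all }\bm w\ge0.
\end{equation}

For $\bm w\ge0$, let $\cH_{\bm w}$ be the instance in which query $t$ has reward $w_t$ for $e_t$ when active, and all other rewards are zero. Assigning $e_t$ to every active query is feasible in the LP, so $\UP_b(\cH_{\bm w})\ge\bm w\cdot\bm p$. Assignments with zero reward can be omitted, so the optimal online reward on $\cH_{\bm w}$ is $\max_{\bm a\in\cA}\bm w\cdot\bm a$.

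\medskip\noindent\emph{Theorem~\ref{thm:ocrs}.}
Applying Theorem~\ref{thm:main} to each $\cH_{\bm w}$ gives the right side of \eqref{eq:dual} with $\gamma=\gamma_{k,b}$. Hence $\gamma_{k,b}\,\bm p\in\cA$.

\medskip\noindent\emph{Theorem~\ref{thm:tight}.}
Choose $\bm p$ with $\sum_tp_t\le b$ and $\LP_k(\bm p)<\gamma$, and let every query request the same non-loop element. This input has load at most $b$, and at most $k$ queries can be served.

For any scheme, let $z_{l,t}$ be the probability that query $t$ is the $l$-th one served. Then $y_{l-1,t}-y_{l,t}$ is the probability that exactly $l-1$ queries are served before $t$. This event is independent of whether $t$ is active, so \eqref{eq:state} holds. The selectability is therefore at most $\LP_k(\bm p)$, and $\gamma\bm p\notin\cA$. By \eqref{eq:dual}, there is a $\bm w\ge0$ for which the optimal online reward on $\cH_{\bm w}$ is less than $\gamma\,\bm w\cdot\bm p\le\gamma\cdot\UP_b(\cH_{\bm w})$. \qed

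\subsection{Proof of Theorem~\ref{thm:xos}}\label{app:xos}

Let $x^*$ be an optimal LP solution. For each reward function $f$ and bundle $S$, fix a vector $a(f,S)$ that attains the maximum defining $f(S)$. Put
\[
p_{te}=\E\Big[\sum_{S\ni e}x^*_{tS}(\tilde f_t)\Big],\qquad
R_{te}=\E\Big[\sum_{S\ni e}x^*_{tS}(\tilde f_t)\,a_e(\tilde f_t,S)\Big].
\]
The LP value is $\sum_{t,e}R_{te}$, and $\sum_t\sum_{e\in X}p_{te}\le k_i\rk_{M_i}(X)$ for all $X\subseteq E_i$.

For each resource $i$, construct tokens, heights and prices from these numbers as in Section~\ref{sec:main}. Use $k=b=k_i$, and take $N$ large enough that $\lambda\ge1-\eta$. Lemma~\ref{lem:tokens} holds with $\sum_t\sum_{e\in E_i}R_{te}$ in place of $\UP_b(\cH)$, and Lemmas~\ref{lem:pack}, \ref{lem:mono} and~\ref{lem:key} are unchanged. Query $t$ takes a bundle $S$ that maximizes $\tilde f_t(S)-\sum_{e\in S}\pi_{te}$, and each of its elements is added to a level that attains its price. Let $G_t$ be this maximum, and let $\Phi_t$ be the sum of the potentials of all resources.

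A bundle contains at most one element of each resource. Hence Claim~\ref{cl:price}, applied to each resource separately, gives \eqref{eq:step}. For any bundle $S$, the query could take $\{e\in S:a_e(\tilde f_t,S)>\pi_{te}\}$. Therefore
\[
G_t\ge\sum_Sx^*_{tS}(\tilde f_t)\sum_{e\in S}\big(a_e(\tilde f_t,S)-\pi_{te}\big)^+.
\]
Taking expectations gives the first inequality of \eqref{eq:util}, and the other two are unchanged.

As in Lemma~\ref{lem:reward}, the expected reward is then at least the sum of all increments $\delta_u^l$ over all resources. By the calculation in the proof of Theorem~\ref{thm:main}, the increments of resource $i$ sum to at least $(1-\eta)\,\gamma_{k_i}^*\sum_t\sum_{e\in E_i}R_{te}$. Summing over $i$ proves the theorem. \qed

\end{document}
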